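\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\title{c-vectors and dimension vectors for tame Jacobian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}\nolimits}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\Aut}{\opname{Aut}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\dimv}{\underline{\dim}\,}
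\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\cplus}{\underline{\mathbf{c}}_+}
\newcommand{\Pex}{\Phi^{ex}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{abstract}
Let $(Q,W)$ be a non-degenerate quiver with potential. We show that the positive $\mathbf{c}$-vectors of $Q$ are exactly the dimension vectors of the rigid bricks over the Jacobian algebra, provided this algebra is tame and $Q$ admits a reddening sequence. This covers the affine and elliptic types and all marked surfaces other than the closed ones with a single puncture. Conversely, we show that the equality fails somewhere in every infinite mutation class.
\end{abstract}

\maketitle

\section{Introduction}

The representation theory of quivers with potentials gives a module-theoretic meaning to the \textbf{c}-vectors of a cluster algebra. Let $W$ be a non-degenerate potential on a quiver $Q$, with Jacobian algebra $J(Q,W)$. The \textbf{c}-vectors of $Q$ are sign-coherent \cite{DWZ2}. Each positive one is the dimension vector of an \emph{exceptional} $J(Q,W)$-module, that is, of a brick without self-extensions \cite{Nagao,N1}. Write $\cplus(Q)$ for the set of positive \textbf{c}-vectors and $\Pex(Q,W)$ for the set of dimension vectors of exceptional modules. This note studies the equality
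\begin{equation}\label{main}
\cplus(Q)=\Pex(Q,W).
\end{equation}

N\'ajera Ch\'avez proved \eqref{main} for acyclic quivers \cite{N1} (see also \cite{ST}) and for cluster-finite quivers \cite{N2}. He worked with all rigid indecomposable modules, which in these two cases are bricks. He also observed that rigid modules which are not bricks must be left out already in type $\tilde A_2$. Fu \cite{Fu} extended the equality to quasitilted and representation-directed algebras, and Treffinger \cite{Treffinger} raised the problem of finding all algebras that satisfy it. The rigid modules and the bricks over cluster-tilted algebras of affine type were classified by Marsh and Reiten \cite{MR}. As far as we know, the Dynkin classes were the only mutation classes of connected quivers with at least three vertices in which \eqref{main} was known to hold throughout.

We prove that \eqref{main} holds whenever $J(Q,W)$ is tame and $Q$ admits a reddening sequence (Theorem \ref{tame case}). We also prove that every infinite mutation class contains a quiver for which it fails (Theorem \ref{infinite case}). Thus, for a connected quiver with a reddening sequence and a generic potential, \emph{the equality holds throughout the mutation class if and only if this class is finite}, with the one possible exception of the class $X_6$ (Corollary \ref{classification}). The equality also fails for the Markov quiver and for $X_7$. For generic potentials, the classes we cannot decide are $X_6$ and those of the once-punctured closed surfaces of genus at least two.

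In \cite{N1,N2}, each exceptional module is itself realized at some seed. This is impossible in general, even for gentle algebras (Example \ref{unstable}). Instead, we replace the module by another one with the same dimension vector that is semistable for a suitable weight, and then apply Jasso's reduction \cite{Jasso}. The weight is a perturbation of the one introduced by Schofield for path algebras \cite{Schofield}.

\section{Weights and mutations}

We work over $\C$. Our references are \cite{DWZ1} for quivers with potentials (QP's), \cite{Amiot,BMRRT} for cluster categories and \cite{KY} for the derived equivalences attached to mutations. All QP's are non-degenerate. Modules are finite dimensional nilpotent representations of $Q$ satisfying the Jacobian relations. Depending on conventions, they describe the \textbf{c}-vectors of $Q$ or of $Q^{op}$. This does not matter, since $\Pex(Q,W)$ and the hypotheses of our theorems are unchanged on passing to the opposite QP.

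\begin{notation}
The vertices of $Q$ are $1,\dots,n$. The simple modules are $S_k$, with dimension vectors $e_k$, and $\one=\sum e_k$. We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$. For $d\in\Z^n$ put
\[
\inn_k(d)=\sum_{i\to k}d_i,\qquad \out_k(d)=\sum_{k\to j}d_j,
\]
with one term for each arrow. A \emph{weight} is a linear form $\theta$ on $\Z^n$. We put $\theta_k=\theta(e_k)$ and $\theta(M)=\theta(\dimv M)$. A module $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(N)\le0$ for all $N\subseteq M$. Finally, $\omega_d$ is the weight with coordinates $\out_k(d)-\inn_k(d)$. We have $\omega_d(e)=-\omega_e(d)$, and the $3$-Calabi-Yau property gives
\begin{equation}\label{euler}
\omega_{\dimv M}(N)=\hom(M,N)-\ext(M,N)+\ext(N,M)-\hom(N,M).
\end{equation}
\end{notation}

Let $k$ be a vertex. The equivalences of \cite{KY} restrict to an equivalence
\[
R_k^+:\{M\mid \Hom(S_k,M)=0\}\longrightarrow\{M'\mid \Hom(M',S_k)=0\}
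\]
from modules over $(Q,W)$ to modules over $\mu_k(Q,W)$, and to an equivalence $R_k^-$ with the two conditions interchanged. A brick other than $S_k$ satisfies at least one of these conditions. Both functors preserve $\Ext^1$, and they leave vector spaces and morphisms unchanged at the vertices other than $k$. They act on dimension vectors by $d\mapsto d^\pm$, where $d_k$ is replaced by $\out_k(d)-d_k$ in $d^+$ and by $\inn_k(d)-d_k$ in $d^-$.

Define linear maps $L_k^\pm$ on weights by $(L_k^\pm\theta)(d^\pm)=\theta(d)$. They change the sign of $\theta_k$. Since the Euler form is preserved, $L_k^\pm\omega_d=\omega_{d^\pm}$. Put $\mu_k\theta=L_k^+\theta$ if $\theta_k\ge0$ and $\mu_k\theta=L_k^-\theta$ if $\theta_k\le0$. Mutating twice at $k$ gives back $\theta$.

\begin{lemma}\label{transport}
Let $M$ be $\theta$-semistable. If $\theta_k\ge0$ and $\Hom(S_k,M)=0$, then $R_k^+M$ is $\mu_k\theta$-semistable. If $\theta_k\le 0$ and $\Hom(M,S_k)=0$, the same holds for $R_k^-M$.
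\end{lemma}

\begin{proof}
Let $N'\subseteq R_k^+M$, and let $N''\subseteq N'$ be generated by the components of $N'$ away from $k$. Then $N''=R_k^+N$ for some $N$. The inclusion of $N''$ comes from a morphism $N\to M$ that is injective away from $k$. It is injective because $\Hom(S_k,N)=0$. As $(\mu_k\theta)_k\le0$, we get $\mu_k\theta(N')\le\mu_k\theta(N'')=\theta(N)\le0$. The second claim is dual.
\end{proof}

The \textbf{g}-vectors of the clusters span a fan in the space of weights, the \emph{\textbf{g}-fan}. It has the following properties \cite{DWZ2,NZ,Plamondon}. Each cone lies in a closed orthant, and $\mu_k$ maps the \textbf{g}-fan of $Q$ onto that of $\mu_kQ$. The \textbf{c}-vectors are the primitive normal vectors of the cones of codimension one. Each lattice point $\theta$ of the fan has a \emph{rigid presentation}. This is a morphism $f:P^1\to P^0$ between the projectives $P^0=\bigoplus P_i^{\max(\theta_i,0)}$ and $P^1=\bigoplus P_i^{\max(-\theta_i,0)}$ such that the map
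\begin{equation}\label{rigid presentation}
\End(P^0)\oplus\End(P^1)\longrightarrow\Hom(P^1,P^0),\qquad (x,y)\mapsto xf-fy
\end{equation}
is surjective.

\begin{definition}
Let $\ct$ be the class of QP's $(Q,W)$ such that $J(Q,W)$ is tame (possibly representation-finite) and $Q$ admits a reddening sequence.
\end{definition}

This class is closed under mutation and under restriction to full subquivers \cite{GLS,Muller}. By \cite{FeST,GLS,Mills}, the connected quivers occurring in it are of two kinds:
\begin{itemize}
\item those of mutation type $E_m$, $\tilde E_m$ or $E_m^{(1,1)}$, for $m=6,7,8$;
\item those of a marked surface which is not a closed surface with exactly one puncture.
\end{itemize}
On these quivers all non-degenerate potentials are tame, with one exception. The quiver $T_2$ of the torus with one boundary component and one marked point has two such potentials up to right equivalence, one tame and one wild. For an unpunctured surface, the tame potential is right equivalent to the sum of the interior triangles \cite{GLS}.

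For the rest of this section, let $(Q,W)\in\ct$. Then $J(Q,W)$ is finite dimensional \cite{BDP,Mills}. The \textbf{g}-fan is dense \cite{PY}, so every cluster-tilting object of the cluster category $\cc$ is reachable. Let $\Gamma$ be the initial one and $F=\Hom_\cc(\Gamma,-)$. The index $g_X$ of an object $X$ is a weight, and we have
\begin{equation}\label{index}
g_X(N)=\hom(FX,N)-\hom(N,F\Sigma X),\qquad g_X+g_{\Sigma^{-1}X}=\omega_{\dimv FX}.
\end{equation}
The first formula is the Auslander-Reiten formula, and the second is due to Palu \cite{Palu}. Moreover, $\Ext^1_\cc(X,Y)$ vanishes if and only if $\Hom(FX,F\Sigma Y)$ and $\Hom(FY,F\Sigma X)$ do.

We will use the generic decomposition for tame algebras \cite{DF,GLS2}, in the form given in \cite[Section 3.3]{PY}. Every weight $\theta$ is the index of a sum $X=\bigoplus X_i$ of indecomposables with $\Ext^1_\cc(X_i,X_j)=0$ for $i\ne j$, in which each $X_i$ is either rigid or \emph{periodic}. The latter means that $FX_i$ is a general member of a one-parameter family of bricks isomorphic to their $\tau$-translates, so that $\Sigma X_i\cong X_i$. The indices $g_{X_i}$ are determined by $\theta$. Any combination of them with non-negative integer coefficients has the evident decomposition. We call the rigid $X_i$ the \emph{rigid summands} of $\theta$.

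For a rigid indecomposable object $U$, put
\[
\cw_U=\{M\mid \Hom(FU,M)=0=\Hom(M,F\Sigma U)\}.
\]
The next lemma is a special case of results of Asai and Iyama \cite{AI}.

\begin{lemma}\label{summand}
Let $U$ be a rigid summand of $\theta$. Then $\theta$ is positive on the nonzero quotients of $FU$ and negative on the nonzero submodules of $F\Sigma U$. Hence every $\theta$-semistable module lies in $\cw_U$.
\end{lemma}

\begin{proof}
With $X$ as above, $\Hom(FU,F\Sigma X)=0=\Hom(FX,F\Sigma U)$. The first claim now follows from \eqref{index}. For the second, apply it to the image of a morphism $FU\to M$ or $M\to F\Sigma U$.
\end{proof}

\begin{proposition}\label{reduction}
\textup{(a)} The category $\cw_U$ is closed under kernels, cokernels and extensions. There is an exact equivalence $\mod J(Q',W')\to\cw_U$, where $(Q',W')\in\ct$ has $n-1$ vertices. The induced linear map $\Z^{n-1}\to\Z^n$ sends $\cplus(Q')$ into $\cplus(Q)$.

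\textup{(b)} The dimension vector of a $\tau$-rigid brick is a $\mathbf{c}$-vector.
\end{proposition}

\begin{proof}
The equivalence is Jasso's \cite{Jasso}. Here $(Q',W')$ is the QP of the Bongartz completion of $U$, with the vertex of $U$ deleted. All cluster-tilting objects are reachable. So the positive \textbf{c}-vectors are the dimension vectors of the bricks labelling the Hasse quiver of functorially finite torsion classes \cite{Asai,Fu,Treffinger}. The equivalence sends labels to labels \cite[Section 4]{DIRRT}. A $\tau$-rigid brick $M$ labels the arrow starting at $\opname{Fac}M$ \cite{Asai}.
\end{proof}

\section{Flexible vectors}

\begin{definition}
A vector $d\in\Pex(Q,W)$ is \emph{flexible} if, for every weight $\eta$ with $\eta(d)=0$, some exceptional module of dimension vector $d$ is $(t\omega_d+\eta)$-semistable for all large integers $t$.
\end{definition}

\begin{theorem}\label{flexible}
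If $(Q,W)\in\ct$ and $Q$ comes from a marked surface, then every vector in $\Pex(Q,W)$ is flexible.
\end{theorem}

We deduce this from three propositions. The first treats unpunctured surfaces, and the other two allow us to reduce to that case. The curves used in the first proof are the saddle connections of \cite{BS}, or closed arcs of \cite{Qiu}.

\begin{proposition}\label{unpunctured}
Theorem \ref{flexible} holds for unpunctured surfaces.
\end{proposition}

\begin{proof}
The Jacobian algebra is gentle \cite{ABCP}. Mark a \emph{centre} in each triangle. We draw a string $w$ with vertices $v_1,\dots,v_\ell$ as a curve which starts at the centre of a triangle $\Delta_0$, crosses the arcs $v_1,\dots,v_\ell$ and ends at the centre of a triangle $\Delta_\ell$. For $0<i<\ell$, its $i$-th \emph{strand} is the part between $v_i$ and $v_{i+1}$. This strand lies in a triangle $\Delta_i$ and separates one corner from the centre. Put $\varepsilon_i=1$ if this corner is on the right, and $\varepsilon_i=-1$ otherwise. Orient the surface so that $\varepsilon_i=1$ corresponds to an arrow $v_i\to v_{i+1}$. We call $w$ \emph{simple} if $\Delta_0\ne\Delta_\ell$ and its curve can be drawn without self-crossings.

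\emph{Step 1. The exceptional modules are the modules $M(w)$ with $w$ simple.} Band modules have self-extensions. For strings we use the bases of $\Hom$ and $\Ext^1$ given in \cite{CB,CPS}. Suppose $\Delta_0=\Delta_\ell$. If both ends of the curve use the same side, their maximal common substring gives a non-scalar endomorphism. If they use different sides, the arrow between these sides gives a self-extension.

Now suppose $\Delta_0\ne\Delta_\ell$. Then there is no self-extension by an arrow. The basis endomorphisms other than the identity correspond to proper substrings occurring both as a quotient and as a submodule. These are exactly the overlaps along which two parts of the curve are forced to cross. The remaining basis extensions also come from such overlaps. This proves the claim.

\emph{Step 2. A criterion for semistability.} Let $w$ be simple and $d=\dimv M(w)$. For a weight $\theta$ with $\theta(d)=0$, put $h_i(\theta)=\theta_{v_1}+\dots+\theta_{v_i}$. We claim that $M(w)$ is $\theta$-semistable if
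\begin{equation}\label{heights}
\varepsilon_ih_i(\theta)\ge0\qquad\text{for }0<i<\ell.
\end{equation}
Every submodule has the same dimension vector as a direct sum of substring submodules \cite{Haupt}. If the substring $v_{i+1},\dots,v_j$ is a submodule, then $i=0$ or $\varepsilon_i=1$, and $j=\ell$ or $\varepsilon_j=-1$. Its weight is therefore $h_j-h_i\le0$. Note that the numbers $\varepsilon_ih_i(\theta)$ do not depend on the direction in which $w$ is traversed.

\emph{Step 3. The weight $\omega_d$.} Extend $d$ by zero to the boundary segments. In a triangle with sides $x,y,z$, attach the number $c=(d_x+d_y-d_z)/2$ to the corner between $x$ and $y$. Outside $\Delta_0$ and $\Delta_\ell$, this is the number of strands in the corner. In $\Delta_0$ and $\Delta_\ell$, call the side through which the curve reaches the centre the \emph{entry side}. There, $c$ is the number of strands plus $\frac12$ at the two corners adjacent to the entry side, and minus $\frac12$ at the opposite corner.

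Give each arc $v$ the length $d_v$, with its crossing points at the positions $\frac12,\frac32,\dots$ Each triangle determines a mark on each of its sides, whose signed distances from the two ends are the numbers of the two adjacent corners. Follow the curve and record the signed distance from the mark of the current triangle to the crossing point, counted positively to the right. This distance is $0$ on leaving $\Delta_0$. It is the same at both ends of a strand, namely $\varepsilon_i(c-j+\frac12)$ if the $i$-th strand is the $j$-th one counted from its corner. On crossing $v$ it increases by the distance between the two marks on $v$, which is $(\out_v(d)-\inn_v(d))/2$. Hence
\[
\varepsilon_ih_i(\omega_d)=2c-2j+1\ge0.
\]
Equality holds only for a strand in $\Delta_0$ or $\Delta_\ell$ which lies in the corner opposite to the entry side and is nearest to the centre there. We call such a strand \emph{tight}. There is at most one in each of the two triangles.

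\emph{Step 4. Changing the string.} Let $\eta(d)=0$. Among the finitely many simple strings of dimension vector $d$, choose $w$ so that the sum of the values $\varepsilon_ih_i(\eta)$ over its tight strands is maximal. By Steps 2 and 3, it suffices to show that none of these values is negative.

Suppose that the $i$-th strand is tight with value $\lambda<0$. Reversing $w$ if necessary, we may assume that it lies in $\Delta_0$. The sides of $\Delta_0$ are then $v_1,v_i,v_{i+1}$. Reconnect the curve inside $\Delta_0$, joining the centre to $v_i$ and joining $v_1$ to $v_{i+1}$. This creates no crossing and gives a simple string
\[
v_i,v_{i-1},\dots,v_1,v_{i+1},\dots,v_\ell
\]
of dimension vector $d$. Its $i$-th strand is tight and turns the other way, so it has value $-\lambda$. The tight strand in $\Delta_\ell$, if there is one, is the same as before. Let $j$ be its old index. If $j>i$, its value is unchanged. If $j<i$, its value becomes $-\varepsilon_j(h_i-h_j)=\varepsilon_jh_j\pm\lambda$. So the sum increases by at least $|\lambda|$, a contradiction.
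\end{proof}

\begin{proposition}\label{tame inequality}
Let $J(Q,W)$ be tame and let $M\not\cong S_k$ be a brick of dimension vector $d$. If $\Hom(M,S_k)\ne0$, then $\out_k(d)\ge\inn_k(d)$. If $\Hom(S_k,M)\ne0$, then $\inn_k(d)\ge\out_k(d)$.
\end{proposition}

\begin{proof}
By duality, it suffices to prove the first claim. Write $S=S_k$ and $h=\hom(M,S)$. Let $N$ be the kernel of the universal morphism $M\to S^h$. We have $\Hom(S,N)=0$ because $M$ is a brick, and $\Hom(N,S)=0$ because $S$ is rigid. Put
\[
e=\hom(N,N),\qquad p=\ext(N,S),\qquad q=\ext(S,N).
\]
By \eqref{euler}, we must show that $p\le q$.

As $M$ is a brick, the stabilizer in $\Aut(N)\times GL_h$ of its class in $\Ext^1(S^h,N)$ consists of scalars. So $hq\ge h^2+e-1$, which gives $q\ge1$ and
\begin{equation}\label{lower}
q^2\ge4(e-1).
\end{equation}

Next let $(a,b,c)=(tp,2t,tq)$ for a positive integer $t$. Choose cocycles for bases of the extension groups. A pair
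\[
(\xi,\zeta)\in\Ext^1(N^b,S^a)\times\Ext^1(S^c,N^b)
\]
then defines a representation $X$ of $Q$ with successive subquotients $S^a,N^b,S^c$. A path can involve both $\xi$ and $\zeta$ only if it starts and ends at $k$. No cyclic derivative of $W$ contains such a path, since $Q$ has no loops. So $X$ is a module.

We have $a\le bp$ and $c\le bq$. Hence, for general $(\xi,\zeta)$, the submodule $S^a$ is the sum of all submodules isomorphic to $S$, and $S^c$ is the largest quotient that is a power of $S$. Two such modules can thus be isomorphic only if the pairs lie in one orbit of $GL_a\times\Aut(N^b)\times GL_c$. Their isomorphism classes therefore depend on at least
\[
abp+bcq-a^2-b^2e-c^2=t^2(p^2+q^2-4e)
\]
parameters. Over a tame algebra, the modules of dimension $D$ depend on at most $D$ parameters, as each is a sum of at most $D$ indecomposables. Since $\dim X$ is linear in $t$, we get $p^2+q^2\le4e$.

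Together with \eqref{lower}, this gives $p\le2$. If $p>q$, then $(p,q)=(2,1)$. Now \eqref{lower} forces $e=1$, contradicting $5\le4e$.
\end{proof}

For $d\in\Z^n$, let $\mu_kd$ be obtained by replacing $d_k$ with $\max(\inn_k(d),\out_k(d))-d_k$.

\begin{corollary}\label{invariance}
Let $(Q,W)\in\ct$ and $d\in\Pex(Q,W)$, with $d\ne e_k$. Then $\mu_kd$ belongs to $\Pex(\mu_k(Q,W))$. If $\mu_kd$ is flexible, then so is $d$.
\end{corollary}

\begin{proof}
Let $M$ be exceptional of dimension vector $d$. If $\out_k(d)>\inn_k(d)$, then $R_k^+M$ is defined, by Proposition \ref{tame inequality}. If $\out_k(d)<\inn_k(d)$, then $R_k^-M$ is defined. In the case of equality, at least one of them is. Each time we obtain an exceptional module of dimension vector $d'=\mu_kd$.

Suppose that $d'$ is flexible and $\eta(d)=0$. For large $t$, the $k$-th coordinate of $\theta=t\omega_d+\eta$ has constant sign or is identically zero. By duality, assume it is non-negative. Then $d'=d^+$ and $\mu_k\theta=t\omega_{d'}+L_k^+\eta$. Choose an exceptional module $M'$ of dimension vector $d'$ which is semistable for these weights. Note that $M'\not\cong S_k$. If $\theta_k>0$, then $\Hom(M',S_k)=0$, and we take $R_k^-M'$. If $\theta_k$ is identically zero, then $d^+=d^-$, and we take whichever of $R_k^\pm M'$ is defined. By Lemma \ref{transport}, the result is an exceptional $\theta$-semistable module of dimension vector $d$.
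\end{proof}

Let $K=\{\kappa\in\Q^n\mid\omega_\kappa=0\}$. This space is nonzero for a surface with a puncture \cite[Theorem 14.3]{FST}. By \eqref{index}, a periodic object $X$ satisfies $2g_X=\omega_{\dimv FX}$, so its index vanishes on $K$. Consequently,
\begin{equation}\label{kernel}
\text{a weight which does not vanish on $K$ has a rigid summand.}
\end{equation}

\begin{proposition}\label{nonsincere}
Let $(Q,W)\in\ct$ with $K\ne0$, and let $d\in\Z^n$. Then some sequence of mutations takes $d$ to a vector with a non-positive coordinate.
\end{proposition}

\begin{proof}
We first find a rigid indecomposable object $U$ such that
\begin{equation}\label{compatible}
\omega_d\ge0\text{ on quotients of }FU,\qquad\omega_d\le0\text{ on submodules of }F\Sigma U.
\end{equation}
If $\omega_d$ has a rigid summand, it satisfies \eqref{compatible} by Lemma \ref{summand}. Otherwise $\omega_d=\sum m_ig_i$, where $m_i>0$ and the $g_i$ are the distinct indices of its periodic summands. This sum may be empty. Let $Z_i$ be the corresponding bricks and $z_i=\dimv Z_i$. We have $\Hom(Z_i,Z_j)=0$ for $i\neq j$, and
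\begin{equation}\label{periodic}
g_i(N)=\hom(Z_i,N)-\hom(N,Z_i).
\end{equation}
So $\omega_d$ vanishes on each $Z_j$ and is negative on its proper nonzero submodules.

The $g_i$ are linearly independent, since a relation would give a weight with two different generic decompositions. As $2g_i=\omega_{z_i}$, the span of the $z_i$ meets $K$ only in zero. Choose a weight $\eta$ which vanishes on all the $z_i$ but not on $K$. For large $t$, all the $Z_i$ are semistable for $t\omega_d+\eta$. By \eqref{kernel} this weight has a rigid summand $U$, and by Lemma \ref{summand} all the $Z_i$ lie in $\cw_U$. Now \eqref{compatible} follows from \eqref{periodic}.

The rule $d\mapsto\mu_kd$ is the tropicalization of the exchange relation. So each cluster variable $x$ gives a coordinate of an iterated mutation of $d$. This coordinate is the maximum of the scalar products of $d$ with the exponents in the Laurent expansion of $x$. Denote it by $\nu(Y)$ when $x$ corresponds to the rigid indecomposable object $Y$, where the initial variables correspond to the summands of $\Sigma\Gamma$. By the cluster character formula \cite{Palu}, each exponent has the form $g_{\Sigma^{-1}Y}-\omega_{\dimv N}$ for a submodule $N\subseteq FY$. Hence
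\[
\nu(Y)\le g_{\Sigma^{-1}Y}(d)+\max_{N\subseteq FY}\omega_d(N).
\]
Using \eqref{compatible} and \eqref{index}, we obtain
\[
\nu(\Sigma U)\le g_U(d),\qquad \nu(U)\le g_{\Sigma^{-1}U}(d)+\omega_d(FU)=-g_U(d).
\]
Both $U$ and $\Sigma U$ are reachable, and one of the two numbers is non-positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flexible}]
We use induction on $n$. By Proposition \ref{unpunctured}, we may assume that $K\ne0$ and $n\ge2$. Let $d\in\Pex(Q,W)$. Follow a sequence given by Proposition \ref{nonsincere} up to the first vector $d'$ with a non-positive coordinate. None of the earlier vectors is an $e_k$. So, by Corollary \ref{invariance}, $d'$ is the dimension vector of an exceptional module, and it suffices to show that $d'$ is flexible.

The support of $d'$ is a proper connected full subquiver. It again comes from a surface \cite{FST}, and the restricted QP lies in $\ct$. So $d'$ is flexible for this subquiver. This is enough, because semistability depends only on the restriction of a weight to the support, and $\omega_{d'}$ restricts to the corresponding weight of the subquiver.
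\end{proof}

\section{The tame case}

\begin{theorem}\label{tame case}
Let $(Q,W)$ be a non-degenerate QP such that $J(Q,W)$ is tame and $Q$ admits a reddening sequence. Then the positive $\mathbf{c}$-vectors of $Q$ are exactly the dimension vectors of the exceptional $J(Q,W)$-modules.
\end{theorem}

\begin{proof}
Let $M$ be exceptional and $d=\dimv M$. We show by induction on $n$ that $d\in\cplus(Q)$. We may assume that $Q$ is connected and $n\ge2$. By Proposition \ref{reduction}(a), it suffices to find an exceptional module of dimension vector $d$ in some $\cw_U$. By Lemma \ref{summand}, it is enough to find one that is semistable for a weight with a rigid summand.

\emph{Types $E_m$, $\tilde E_m$ and $E_m^{(1,1)}$.} Here $\cc$ is the cluster category of a Dynkin quiver, of an affine quiver, or of a weighted projective line of tubular type \cite{GG,GLS}. Write $M=FX$ with $X$ indecomposable. If $X$ is rigid, we apply Proposition \ref{reduction}(b). Otherwise $X$ lies in a tube. This tube belongs to a family of pairwise orthogonal tubes, three of which have rank at least two \cite{BKL,BMRRT}. Take a rigid indecomposable $U$ in another tube of the family. Then $\Hom_\cc(U,X)=0=\Hom_\cc(X,\Sigma U)$, so $M\in\cw_U$.

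\emph{Surfaces with punctures.} The vector $d$ is flexible by Theorem \ref{flexible}. If $K\ne\Q d$, choose a weight $\eta$ which vanishes on $d$ but not on $K$. Then $t\omega_d+\eta$ has a rigid summand by \eqref{kernel}, and we are done.

If $K=\Q d$, then $\omega_d=0$. A reddening sequence joins the positive orthant to the negative one by a chain of adjacent cones. Hence the hyperplane $d^\perp$ contains a nonzero lattice point $\eta$ of the \textbf{g}-fan. All summands of $\eta$ are rigid, and flexibility again gives the required module.

\emph{Surfaces without punctures.} For a marked point $m$, let $\varphi_m\in\Z^n$ count the ends of each arc at $m$. Periodic summands come in infinite families, so they are given by band modules. The index of such a module counts the peaks of the band positively and its deeps negatively. The peaks and deeps cut the band into directed paths, each of which turns around one marked point. Each of the two ends of a peak starts one such path, and each of the two ends of a deep finishes one. So the index vanishes on every $\varphi_m$.

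If some $\varphi_m$ is not a multiple of $d$, choose $\eta$ with $\eta(d)=0\ne\eta(\varphi_m)$. For large $t$, the weight $t\omega_d+\eta$ does not vanish on $\varphi_m$, so it has a rigid summand. We conclude by flexibility.

Suppose now that all the $\varphi_m$ are multiples of $d$. Since $\sum\varphi_m=2\cdot\one$, we have $d=s\one$ for an integer $s$, and each $\varphi_m$ is $0$, $\one$ or $2\cdot\one$. If there is no interior triangle, then $Q$ is acyclic and \cite{N1} applies. If there is one, the arcs cannot all join the same two distinct points. So they are all loops at one point $m$. Any other marked point lies on no arc, so both of its neighbours on the boundary equal $m$. Thus the surface has one boundary component, with one or two marked points, and its genus $g$ is positive.

The number of triangles having an odd number of arcs among their sides is $4g-2$ in the first case and $4g$ in the second. On the other hand, the curve of $M$ meets the sides of a triangle an odd number of times exactly when this triangle is $\Delta_0$ or $\Delta_\ell$. Hence $s$ is odd, $g=1$ and there is one marked point. That is, $Q=T_2$.

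If $s\ge3$, every corner of the two interior triangles contains a strand. The eight crossing points nearest to the ends of the four arcs are then joined only to each other. They form a closed component of the curve of $M$, which is absurd. So $d=\one$. The arrows of $T_2$ are
\begin{equation}\label{T2}
\alpha,\beta:1\to2,\qquad 2\to3\to1,\qquad 2\to4\to1,\qquad 3\to4,
\end{equation}
where $\alpha$ lies in the triangle $(1,2,3)$ and $\beta$ in the triangle $(1,2,4)$. The string $1\xrightarrow{\beta}2\to3\to4$ is simple, and its module is semistable for $\theta=(0,1,-1,0)$. Only one arrow ends at $3$, so this vertex is not a deep of any band. As $\theta_3<0$, the weight $\theta$ has a rigid summand.
\end{proof}

\section{The mutation-infinite case}

\begin{theorem}\label{infinite case}
Let $(Q,W)$ be a non-degenerate QP with $Q$ connected and mutation-infinite. Then some QP in its mutation class has an exceptional module whose dimension vector is not a $\mathbf{c}$-vector.
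\end{theorem}

This follows from the next lemma and proposition.

\begin{lemma}
Some quiver mutation equivalent to $Q$ has a full subquiver with $p$ arrows $1\to2$, $q$ arrows $2\to3$ and $r$ arrows $3\to1$, where $3\le r<q<p$.
\end{lemma}

\begin{proof}
After mutating, we may assume that two vertices are joined by at least three arrows. One of them, say $y$, is adjacent to a third vertex. We mutate only at these three vertices. If they span an acyclic quiver, we can make $y$ the middle of a path by at most one mutation at a sink or a source, and then mutate at $y$. So we may assume that they span an oriented triangle, with multiplicities $a\ge b\ge c\ge1$ and $a\ge3$.

One mutation replaces $c$ by $ab-c$ and reverses the orientation. Repeat this step. After at most one step we have $b\ge2$, and from then on the new multiplicity exceeds the other two. We thus reach three distinct multiplicities, all at least $3$. One more step, if needed, puts them in the required cyclic order.
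\end{proof}

\begin{proposition}\label{counterexample}
Suppose that $Q$ has such a full subquiver. Put $s=q^2-1$ and $m=ps-qr$. Then the vector $d'=(m,\,pm-s,\,q)$, supported on $\{1,2,3\}$, belongs to $\Pex(\mu_2(Q,W))$ but not to $\cplus(\mu_2Q)$.
\end{proposition}

\begin{proof}
Note that $qr<s$, so that $m>(p-1)s$.

\emph{The module.} Let $A$ and $B$ be spanned by the arrows $1\to2$ and $2\to3$, respectively. Let $C\subseteq A\otimes B$ be spanned by the components in $A\otimes B$ of the derivatives $\partial_cW$, for $c:3\to1$. Mutation at $2$ leaves no $2$-cycles, so $\dim C=r$.

Let $E$ be the module with $E_2=\mathfrak{sl}(B)$ and $E_3=B$, on which $b\in B$ acts by evaluation at $b$. It is the preinjective module of dimension vector $(s,q)$ over the Kronecker quiver with $q$ arrows, so it is exceptional.

The space $V=\Ext^1(S_1,E)$ consists of the linear maps $y:A\otimes B\to B$ which vanish on $C$ and for which every $y(a\otimes-)$ has trace zero. In other words, $V$ is the annihilator of the subspace
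\[
C\otimes B^*+A\otimes\mathrm{id}\ \subseteq\ A\otimes\End(B).
\]
This sum is direct, because $a\otimes B\subseteq C$ is impossible for $a\ne0$ and $r<q$. Hence $\dim V=pq^2-qr-p=m$, and \eqref{euler} gives $\Ext^1(E,S_1)=0$. Consider the universal extension
\[
0\longrightarrow E\longrightarrow M\longrightarrow S_1^m\longrightarrow0.
\]
We have $\Hom(S_1,M)=\Ext^1(S_1,M)=\Ext^1(E,M)=0$ and $\Hom(E,M)=\C$. So $M$ is exceptional, of dimension vector $d=(m,s,q)$.

We claim that $\Hom(M,S_2)=0$. Otherwise the maps $y(a\otimes-)$, for $y\in V$ and $a\in A$, do not span $\mathfrak{sl}(B)$. They are then all orthogonal to some non-scalar $\varphi\in\End(B)$ under the trace form. This gives a linear map $\psi:A\to A$ with $a\otimes\varphi-\psi(a)\otimes\mathrm{id}\in C\otimes B^*$ for all $a$. Choose $b$ such that $b$ and $\varphi(b)$ are independent. Then $a\mapsto a\otimes\varphi(b)-\psi(a)\otimes b$ embeds $A$ into $C$, contradicting $p>r$.

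Thus $R_2^-M$ is defined. It is exceptional of dimension vector $d'$.

\emph{The vector.} Suppose that $d'$ is normal to a cone $\sigma'$ of codimension one in the \textbf{g}-fan of $\mu_2Q$. The coordinate $\theta_2$ is nonzero and of constant sign on the interior of $\sigma'$. If it were negative, the normal vector of $\sigma=\mu_2\sigma'$ would be $(m,\,q^2-(pm-s),\,q)$, which is not sign-coherent. So it is positive. Hence $\sigma$ has normal vector $d$, and $\theta_2<0$ on its interior. Similarly, $\theta_1>0$ there, since otherwise mutation at $1$ would give the normal vector $(qr-m,s,q)$.

Take a lattice point in the interior of $\sigma$. Let $\theta=(\theta_1,\theta_2,\theta_3)$ be its restriction to our three vertices. Thus $\theta(d)=0$ and $\theta_1>0>\theta_2$.

Let $\Lambda$ be the quotient of $J(Q,W)$ by the other vertices and by one set of arrows: the arrows $2\to3$ if $\theta_3\ge0$, and the arrows $3\to1$ if $\theta_3<0$. In the first case, $\Lambda$ is the path algebra of $3\to1\to2$ modulo at most $q$ relations. In the second, it is the path algebra of $1\to2\to3$ modulo at most $r$ relations. A rigid presentation of our lattice point induces one over $\Lambda$. The kernel of \eqref{rigid presentation} contains the scalars, so over $\Lambda$ we have
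\[
\dim\End(P^0)+\dim\End(P^1)-\dim\Hom(P^1,P^0)>0.
\]
Counting paths, we get $f_+(\theta)>0$ in the first case and $f_-(\theta)>0$ in the second, where
\begin{align*}
f_+(\theta)&=\theta_1^2+\theta_2^2+\theta_3^2+p\theta_1\theta_2+r\theta_1\theta_3+(pr-q)\theta_2\theta_3,\\
f_-(\theta)&=\theta_1^2+\theta_2^2+\theta_3^2+p\theta_1\theta_2+q\theta_2\theta_3+(pq-r)\theta_1\theta_3.
\end{align*}

Put $u=(0,-q,s)$, $v=(s,-m,0)$ and $w=(q,0,-m)$. In the first case, $\theta$ is a non-negative combination of $u$ and $v$. In the second, it is a non-negative combination of $v$ and $w$. We compute
\begin{gather*}
f_+(u)=q^2+s^2-(pr-q)qs,\qquad f_\pm(v)=s^2-qrm,\qquad f_-(w)=q^2-pm,\\
f_+(u+v)-f_+(u)-f_+(v)=2qm+rs^2-pqs-(pr-q)ms,\\
f_-(v+w)-f_-(v)-f_-(w)=2qs-pqm-rm.
\end{gather*}
All these numbers are negative, because $pr-q>2q$, $m>(p-1)s$ and $3\le r<q<p$. So $f_+(\theta)<0$ in the first case and $f_-(\theta)<0$ in the second, a contradiction.
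\end{proof}

\begin{corollary}\label{classification}
Let $Q$ be a connected quiver which admits a reddening sequence and is not of mutation type $X_6$. Let $W$ be a non-degenerate potential on $Q$, taken to be the tame one if $Q=T_2$. Then \eqref{main} holds for every QP mutation equivalent to $(Q,W)$ if and only if $Q$ is mutation-finite.

In particular, \eqref{main} holds throughout the mutation class of a connected acyclic quiver if and only if this quiver is Dynkin, is affine, or has two vertices.
\end{corollary}

\begin{proof}
Necessity is Theorem \ref{infinite case}. Suppose that $Q$ is mutation-finite. If it has two vertices, we apply \cite{N1}. Otherwise, note that the Markov quiver and the quivers of type $X_7$ have no reddening sequence, since their \textbf{g}-fans lie in half-spaces \cite{PY,Yurikusa}. So $J(Q,W)$ is tame by \cite[Theorem 1.2]{GLS}, and Theorem \ref{tame case} applies to the whole class. The last claim follows from the classification of mutation-finite acyclic quivers \cite{BR}.
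\end{proof}

\section{Examples}

The first example shows that Theorem \ref{tame case} cannot be lifted from vectors to modules. The second illustrates Proposition \ref{counterexample}. The last two show that mutation-finiteness alone does not imply \eqref{main}.

\begin{example}\label{unstable} (Type $T_2$)
In the notation of \eqref{T2}, let $M$ be the uniserial module of the string
\[
1\xrightarrow{\beta}2\longrightarrow3\longrightarrow4\longrightarrow1\xrightarrow{\alpha}2.
\]
No proper substring occurs both as a quotient and as a submodule, and the two ends lie in different triangles. So $M$ is exceptional. It has a proper quotient and a proper submodule with the same dimension vector $e_1+e_2$. Hence $M$ is not stable for any weight, and it is not the brick attached to a wall of the \textbf{g}-fan. Nevertheless, $\dimv M=(2,2,1,1)$ is a \textbf{c}-vector by Theorem \ref{tame case}.
\end{example}

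\begin{example} (A wild cluster-tilted algebra)
The oriented triangle with $(p,q,r)=(10,4,3)$ is mutation equivalent to $1\rightrightarrows2\to3$. Its mutation at $2$ has multiplicities $10$, $4$ and $37$. The corresponding cluster-tilted algebra has an exceptional module of dimension vector $(138,1365,4)$, and this is not a \textbf{c}-vector.
\end{example}

In the basis formed by the \textbf{c}-vectors of a seed, the form $(d,e)\mapsto\omega_d(e)$ is given by the quiver of that seed \cite{NZ}. So if $Q$ is connected and $n\ge2$, a vector $d$ with $\omega_d=0$ is never a \textbf{c}-vector.

\begin{example} (The Markov quiver)
The arrows are $a_i:1\to2$, $b_i:2\to3$ and $c_i:3\to1$, for $i=1,2$. After a change of arrows, a generic potential has cubic part $c_1b_1a_1+c_2b_2a_2$. Let $M$ be the brick of dimension vector $\one$ on which $a_1$ and $b_2$ act by $1$ and the other arrows act by $0$. In a first order deformation of $M$, we can keep $a_1$ and $b_2$ fixed. The derivatives with respect to $b_1$ and $a_2$ give $c_1=c_2=0$. Those with respect to $c_1$ and $c_2$ then give $b_1=a_2=0$. So $M$ is exceptional. Since $\omega_\one=0$, the equality \eqref{main} fails.
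\end{example}

\begin{example} (Type $X_7$)
The arrows are $u_i:0\to i'$, $\alpha_i,\beta_i:i'\to i''$ and $v_i:i''\to0$, for $i=1,2,3$. After a change of arrows, a generic potential has cubic part $\sum v_i\alpha_iu_i$. For $i\ne j$, it contains the cycle $v_j\beta_ju_jv_i\beta_iu_i$ with a coefficient $c_{ij}=c_{ji}\ne0$.

Let $M$ have $\C^2$ at the vertex $0$ and $\C$ at the other vertices. Let $\beta_i$ act by $1$, let $\alpha_i$ and $u_i$ act by $0$, and let $v_1,v_2,v_3$ be pairwise independent vectors of $\C^2$. This is an exceptional representation of the subquiver of type $\tilde E_6$ formed by the $\beta_i$ and the $v_i$. So we can keep these arrows fixed in a first order deformation. The derivatives with respect to $\alpha_i$ and $u_i$ give
\[
u_i(v_i)=0,\qquad \alpha_iv_i+\sum_{j\ne i}c_{ij}u_j(v_i)v_j=0.
\]
By the first equation, $u_j=s_j\det(v_j,-)$ for some scalar $s_j$. The second then implies $\sum_{j\ne i}c_{ij}\det(v_i,v_j)^2s_j=0$ for all $i$. A symmetric $3\times3$ matrix with zero diagonal and no other zero entry is invertible. Hence all $u_i$ and $\alpha_i$ vanish, and $M$ is exceptional. Since $\omega_{\dimv M}=0$, the equality \eqref{main} fails here as well.
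\end{example}

\end{document}
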